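\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Long-Time Tails, Exponential Decay and Inversion of Velocity Correlations in a One-Dimensional Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the stationary velocity autocorrelation function $C(t)$ of a tagged particle in a one-dimensional gas of equal-mass hard points. The velocity distribution $\phi$ is assumed only to be symmetric and of finite variance. We prove necessary and sufficient conditions for a $t^{-3}$ tail, for every slower power-law tail, and for exponential decay. The decay is exponential exactly when $\phi$ coincides near zero velocity with a member of a family of analytic densities, which we construct. At a given mean speed, this family has one member for each value of $\phi(0)\geq0$. Probability mass at zero velocity therefore need not produce a tail, contrary to the existing criterion. In particular, an arbitrarily small change of the Maxwellian removes its tail altogether. For every density that is smooth at the origin, the tail is fixed by the order of contact with this family. We also show that $C(t)$ determines $\phi$, and identify the range of velocities determined by data of a given exponential accuracy.
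\end{abstract}

\maketitle

\section{Introduction}

A gas of identical hard points on a line is one of the few mechanical systems in which the memory of a tagged particle can be calculated without approximation. The motion of this particle was determined by Jepsen \cite{jep}, Harris \cite{harris}, Lebowitz and Percus \cite{lp} and Spitzer \cite{spitzer}. For Maxwellian velocities, its velocity autocorrelation function $C(t)$ has a $t^{-3}$ tail. This tail still serves as a reference for other integrable fluids, such as the Toda fluid \cite{toda}.

Collisions only permute the velocities, so every velocity distribution $\phi$ gives a stationary state. One may therefore ask which distributions produce a tail, and with what exponent. Balakrishnan, Bena and Van den Broeck \cite{bbv} addressed this question by means of solvable examples and an asymptotic expansion. They concluded that a tail is present when $\phi$ has probability mass at zero velocity, and absent otherwise. Later work simplified the exact solution, rederived the amplitude of the $t^{-3}$ term, and obtained the large deviations of the displacement \cite{roy,hsd,sd,saha}. As far as we know, the criterion itself has not been refined since.

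Here we show that the condition of Ref.~\cite{bbv} is not sufficient for a tail, and we replace it by conditions that are necessary and sufficient. Section II collects the known facts that we need. In Section III we write the mean square displacement in terms of an explicit non-negative spectral density. In Section IV we deduce the criterion for a $t^{-3}$ tail and for all slower ones, with no regularity assumption on $\phi$ (Result 1). In Section V we prove that the spectral density determines $\phi$, in a sharp local form (Result 2). This allows us, in Section VI, to find all the distributions for which $C(t)$ decays exponentially (Result 3), and to obtain the tails faster than $t^{-3}$ (Result 4). Section VII gives a physical interpretation.

\section{Review of earlier work}

The gas particles initially form a Poisson process of density $n$, and the tagged particle is added at the origin. All the velocities are independent, with a common distribution $\phi(dV)$. As in Ref.~\cite{bbv}, $\phi$ is taken to be symmetric. We assume that $0<\langle V^2\rangle<\infty$, and write $\phi(V)$ for the density wherever there is one. Since $C$ depends on $n$ and $t$ only through $nt$, we set $n=1$.

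With $z_+=\max(z,0)$, define
\begin{equation}
\alpha(W)=\langle (V-W)_+\rangle,\qquad \beta(W)=\langle (W-V)_+\rangle,\qquad m(W)=\alpha+\beta=\langle|V-W|\rangle .
\end{equation}
Then $\beta-\alpha=W$. Almost everywhere, $\beta'=F$ and $\alpha'=F-1$, where $F(W)=\Pr(V\le W)$. The function $m$ is even and convex, $|m'|\le1$, and $m''=2\phi$ in the sense of distributions. Throughout the paper $a$ denotes the mean speed, so that
\begin{equation}
a=\langle|V|\rangle,\qquad m(W)=a+h(W),\qquad h(W)=\int_0^{|W|}H(v)\,dv,\qquad H(v)=\Pr(|V|\le v).
\label{h}
\end{equation}

Let $X(t)$ be the position of the tagged particle. Its distribution follows from counting free trajectories \cite{jep,harris,lp}. The number $N^+$ of those that start to the right of the origin and are at or to the left of $Wt$ at time $t$ is a Poisson variable with mean $t\beta(W)$. The number $N^-$ of those that cross in the opposite sense is an independent Poisson variable with mean $t\alpha(W)$. Put $K=N^+-N^-$, a variable whose role was emphasized in Ref.~\cite{bbv}. The free trajectory issuing from the origin adds one more particle at or to the left of $Wt$ with probability $F(W)$. Since the order of the particles is preserved, $X(t)\le Wt$ exactly when the total gain is at least one. Thus
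\begin{equation}
\Pr\big(X(t)\le Wt\big)=F(W)\Pr(K\ge0)+[1-F(W)]\Pr(K\ge1).
\label{count}
\end{equation}
The velocity of the tagged particle is a stationary process. As in Ref.~\cite{sd}, we may therefore use
\begin{equation}
C(t)=\langle V(0)V(t)\rangle=\frac12\frac{d^2}{dt^2}\langle X^2(t)\rangle .
\label{msd}
\end{equation}

The known long-time results are as follows. The diffusion coefficient is $a/2$. The dichotomic distribution, concentrated at $\pm a$, gives $C(t)=a^2e^{-2at}$ \cite{lp,bbv}. Adding a third atom at $V=0$ produces a $t^{-3/2}$ tail \cite{bbv}. For a smooth density, the coefficient of $t^{-3}$ in $C(t)$ is \cite{bbv,sd}
\begin{equation}
A_3=\tfrac14a^2\phi''(0)+3a\,\phi(0)^2-\phi(0).
\label{A3}
\end{equation}
Reference \cite{bbv} also gives the tail $t^{-j-2}$ for a density vanishing like $V^{2j}$. It further asserts that some power-law tail occurs whenever the density is regular at the origin and its Taylor series there is not zero. We shall see that this last assertion has exceptions, and we shall determine all of them.

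\section{Spectral representation of the autocorrelation}

Regard the means $\xi$ and $\eta$ of $N^-$ and $N^+$ as independent variables. For a function $f$ of at most linear growth,
\[
\partial_\eta\langle f(K)\rangle=\langle f(K+1)-f(K)\rangle,\qquad
\partial_\xi\langle f(K)\rangle=\langle f(K-1)-f(K)\rangle .
\]
In particular, $\partial_\eta\langle K_+\rangle=\Pr(K\ge0)$ and $\partial_\xi\langle K_+\rangle=-\Pr(K\ge1)$. With $\xi=t\alpha(W)$ and $\eta=t\beta(W)$, Eq.~(\ref{count}) becomes
\[
t\Pr\big(X(t)\le Wt\big)=\frac{d}{dW}\langle K_+\rangle .
\]
We integrate from $W=-\infty$, where $\langle K_+\rangle\le t\beta$ vanishes, and obtain $\langle(Wt-X)_+\rangle=\langle K_+\rangle$. Adding the reflected identity gives
\begin{equation}
\langle|X(t)-Wt|\rangle=\langle|K|\rangle .
\label{potential}
\end{equation}

Since $X$ is symmetric, $\langle|X-Wt|\rangle-t|W|=\langle(|X|-t|W|)_+\rangle$. The integral of this over $W$ is $\langle X^2\rangle/t$. To evaluate the right side of Eq.~(\ref{potential}), note that
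\[
(\partial_\xi+\partial_\eta)\langle|K|\rangle=2\Pr(K=0)=2e^{-\xi-\eta}I_0\big(2\sqrt{\xi\eta}\,\big),
\]
where $I_0$ is the modified Bessel function. Put $\xi=t(z-W)/2$ and $\eta=t(z+W)/2$, and let $z$ increase from $|W|$ to $m(W)$. At the lower end one of the two means is zero, so that $\langle|K|\rangle=t|W|$. It follows that
\begin{equation}
\langle X^2(t)\rangle=t^2\int_{-\infty}^{\infty}dW\int_{|W|}^{m(W)}dz\;e^{-tz}I_0\big(t\sqrt{z^2-W^2}\,\big).
\end{equation}
The integral representation of $I_0$ can be written as
\[
e^{-tz}I_0\big(t\sqrt{z^2-W^2}\,\big)=\frac1\pi\int\frac{e^{-\lambda t}\,d\lambda}{\sqrt{2\lambda z-\lambda^2-W^2}},
\]
where the integral runs over the values of $\lambda$ that make the radicand positive. All the integrands are non-negative, so we may integrate over $z$ first. We obtain
\begin{equation}
\frac{\langle X^2(t)\rangle}{t^2}=\int_0^\infty e^{-\lambda t}\rho(\lambda)\,d\lambda,\qquad
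\rho(\lambda)=\frac1{\pi\lambda}\int_{-\infty}^\infty\big[2\lambda m(W)-\lambda^2-W^2\big]_+^{1/2}\,dW .
\label{rho}
\end{equation}
The same calculation without the factor $e^{-\lambda t}$ gives $\int\rho\,d\lambda=\int(m-|W|)\,dW=\langle V^2\rangle$. In particular, $\rho$ is integrable.

By Eq.~(\ref{msd}), $C=\mathcal C[\rho]$, where
\begin{equation}
\mathcal C[f](t)=\int_0^\infty\big(1-2\lambda t+\tfrac12\lambda^2t^2\big)e^{-\lambda t}f(\lambda)\,d\lambda,\qquad
\mathcal C[\lambda^\sigma]=\frac{\sigma(\sigma-1)\Gamma(\sigma+1)}{2\,t^{\sigma+1}} .
\label{transform}
\end{equation}
Thus $\mathcal C$ annihilates affine functions. We shall apply it only to sums of an integrable function and a polynomially bounded one. For these, any range $\lambda\ge\lambda_0>0$ contributes an exponentially small amount, and $f=o(\lambda^\sigma)$ at the origin implies $\mathcal C[f]=o(t^{-\sigma-1})$.

For small $\lambda$ there is a more convenient form of $\rho$. By Eq.~(\ref{rho}), $2\pi\lambda\rho$ is the area of the region $W^2+Y^2\le2\lambda m(W)-\lambda^2$ in the $(W,Y)$ plane. In polar coordinates, its boundary is
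\begin{equation}
r^2=2\lambda\,m(r\cos\vartheta)-\lambda^2 .
\label{root}
\end{equation}
Let $0<\lambda<a$. The left side minus the right side is negative for $0\le r\le\lambda$, because $m\ge a$. It increases strictly to infinity for $r>\lambda$, because $|m'|\le1$. Hence there is exactly one positive root $r(\lambda,\vartheta)$. Denoting the average over $\vartheta$ by a bar, we have
\begin{equation}
\rho(\lambda)=\frac{\overline{r^2}}{2\lambda}=a-\frac\lambda2+\overline{h(r\cos\vartheta)},\qquad 0<\lambda<a .
\label{polar}
\end{equation}
Put $r_0=\sqrt{2a\lambda}$. Equation (\ref{root}) gives $|r^2-r_0^2|\le2\lambda r+\lambda^2$, so $r/r_0\to1$ uniformly in $\vartheta$ as $\lambda\to0$. In particular, $\rho(0+)=a$.

As a check, the dichotomic distribution has $m=\max(a,|W|)$ and $\rho=(a-\lambda/2)_+$. Equation (\ref{transform}) then returns $C(t)=a^2e^{-2at}$.

\section{The $t^{-3}$ tail and slower tails}

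We show that these tails are governed by the Gaussian average of $\phi$ about the origin,
\begin{equation}
u(s)=\int\frac{e^{-V^2/2s}}{\sqrt{2\pi s}}\,\phi(dV),\qquad s>0 .
\end{equation}
This function is smooth for every $\phi$.

\medskip
\noindent\textbf{Result 1.} \emph{The following statements hold for every symmetric $\phi$ of finite, non-zero variance.}

(i) \emph{The slowest possible tail is $t^{-3/2}$, and it occurs exactly when $\phi$ has an atom at the origin:}
\begin{equation}
\lim_{t\to\infty}t^{3/2}C(t)=-\frac14\Big(\frac a{2\pi}\Big)^{1/2}\Pr(V=0).
\label{atom}
\end{equation}

(ii) \emph{Let $3/2\le\nu<3$. Then $t^\nu C(t)$ has a finite limit as $t\to\infty$ if and only if $s^{3-\nu}u'(s)$ has a finite limit as $s\to0$. The first limit is $a^{\nu-1}/2$ times the second.}

(iii) \emph{The function $t^3C(t)$ has a finite limit if and only if $u'(s)$ has a finite limit as $s\to0$. In that case,}
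\begin{equation}
\lim_{t\to\infty}t^3C(t)=\tfrac12a^2u'(0+)+3a\,u(0+)^2-u(0+).
\label{cubic}
\end{equation}

\medskip
To prove this, we define $R(\lambda)$ for all $\lambda>0$ by
\[
\rho(\lambda)=a-\frac{\lambda}{2}+\overline{h(r_0\cos\vartheta)}+R(\lambda).
\]
If $\lambda$ is exponentially distributed with rate $t$ and $\vartheta$ is uniform, then $Z=\sqrt{2\lambda t}\cos\vartheta$ is a standard normal variable. The third term therefore contributes $t\,U(a/t)$ to $\langle X^2\rangle$, where $U(s)=\langle h(\sqrt s\,Z)\rangle$. The heat equation and $h''=2\phi$ give $U'=u$. Differentiating twice in $t$, we find the exact relation
\begin{equation}
t^3C(t)=\tfrac12a^2\,u'(a/t)+E(t),\qquad E(t)=t^3\,\mathcal C[R](t).
\label{master}
\end{equation}
We need two estimates of $E$.

The first holds for every $\phi$. Take $\lambda$ so small that $r\le2r_0$, and put $H_*=H(2r_0)$. From Eqs.~(\ref{root}) and (\ref{polar}),
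\begin{equation}
r^2-r_0^2=2\lambda h(r\cos\vartheta)-\lambda^2,\qquad R=\overline{h(r\cos\vartheta)-h(r_0\cos\vartheta)} .
\label{R}
\end{equation}
By Eq.~(\ref{h}), $|r-r_0|\le4\lambda H_*+\lambda^2/r_0$, and hence $|R|\le4\lambda H_*^2+\lambda^2H_*/r_0$. The definition of $u$ implies $H(v)\le\sqrt{2\pi s}\,e^{v^2/2s}u(s)$ for all $v$ and $s$. Choosing $s=16a/t$, we get
\[
H_*\le(32\pi a/t)^{1/2}\,e^{\lambda t/4}\,u(16a/t).
\]
We insert these bounds in Eq.~(\ref{transform}). The integrals converge, and both scale as $t^{-3}$. Therefore
\begin{equation}
E(t)=O\big(1+u(16a/t)^2\big).
\label{Ebound}
\end{equation}

The second estimate applies when $u(0+)=c$ exists and is finite. We use Karamata's Tauberian theorem \cite{bgt} in the following form. If a measure on $[0,\infty)$ has Laplace transform $(A+o(1))p^{-1/2}$ as $p\to\infty$, with $A\geq0$, then it gives $[0,z]$ the mass $(A+o(1))z^{1/2}/\Gamma(3/2)$ as $z\to0$. Applied to the distribution of $V^2$, this yields $H(v)=(2c+o(1))v$, and so $h(W)=(c+o(1))W^2$. Uniformly in $\vartheta$, Eqs.~(\ref{h}) and (\ref{R}) now give
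\begin{align*}
r^2-r_0^2&=\big(4ac\cos^2\vartheta-1+o(1)\big)\lambda^2,\\
h(r\cos\vartheta)-h(r_0\cos\vartheta)&=\big(c+o(1)\big)(r^2-r_0^2)\cos^2\vartheta .
\end{align*}
Averaging, we find $R=\frac12(3ac^2-c+o(1))\lambda^2$. Since $\mathcal C[\lambda^2]=2t^{-3}$,
\begin{equation}
E(t)\to3ac^2-c\qquad\text{whenever }u(0+)=c<\infty .
\label{Elimit}
\end{equation}

We can now deduce the three statements. Always $u(s)\le(2\pi s)^{-1/2}$, so $E=O(t)$. Moreover, by dominated convergence,
\[
s^{3/2}u'(s)=\frac1{2\sqrt{2\pi}}\int\Big(\frac{V^2}s-1\Big)e^{-V^2/2s}\,\phi(dV)\longrightarrow-\frac{\Pr(V=0)}{2\sqrt{2\pi}} .
\]
Together with Eq.~(\ref{master}), this proves (i).

Next, let $3/2\le\nu\le3$, and suppose that either $C(t)=O(t^{-\nu})$ or $u'(s)=O(s^{\nu-3})$. In both cases, Eq.~(\ref{master}) and $E=O(t)$ show that $u'(s)=O(s^{\nu-3}+s^{-1})$. Integration gives $u(s)=O(s^{\nu-2}+|\ln s|)$. Equation (\ref{Ebound}) then improves to
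\[
E(t)=O(t^{4-2\nu}+\ln^2t).
\]
For $\nu<3$ this is $o(t^{3-\nu})$, which proves (ii). For $\nu=3$ it shows that $u'(s)=O(\ln^2s)$. This is integrable at the origin, so $u(0+)$ exists and is finite. Equations (\ref{master}) and (\ref{Elimit}) then prove (iii).

As an illustration, suppose that near the origin $\phi(V)=c+(b+o(1))|V|^\gamma$, with $-1<\gamma<2$. Scaling $V$ by $\sqrt s$ in the integral for $u'$ gives $u'(s)=(\frac12b\gamma\langle|Z|^\gamma\rangle+o(1))s^{\gamma/2-1}$. Hence
\begin{equation}
C(t)=\Big[\frac{b\gamma}{4}\,\langle|Z|^\gamma\rangle\,a^{1+\gamma/2}+o(1)\Big]\,t^{-2-\gamma/2},\qquad
\langle|Z|^\gamma\rangle=\frac{2^{\gamma/2}}{\sqrt\pi}\,\Gamma\Big(\frac{\gamma+1}2\Big).
\label{power}
\end{equation}
For instance, $\phi(V)=\frac12e^{-|V|}$ has a $t^{-5/2}$ tail. In the same way, $\phi(V)=b\ln(1/|V|)+c+o(1)$ gives $C(t)\sim-ab/(4t^2)$. For the three-atom distribution, Eq.~(\ref{atom}) reproduces the amplitude found in Ref.~\cite{bbv}. For a smooth density $u'(0+)=\phi''(0)/2$, and Eq.~(\ref{cubic}) reduces to Eq.~(\ref{A3}).

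To go beyond the order $t^{-3}$, we need a comparison formula. Let $\tilde m$ be even and smooth near the origin, with $\tilde m(0)=a$. For small $\lambda$, let $\tilde r$ be the root of Eq.~(\ref{root}) near $r_0$ when $m$ is replaced by $\tilde m$, and let $\tilde\rho=\overline{\tilde r^2}/2\lambda$. Then
\[
\Delta\equiv\frac{r^2-\tilde r^2}{2\lambda}=(m-\tilde m)(r\cos\vartheta)+\big[\tilde m(r\cos\vartheta)-\tilde m(\tilde r\cos\vartheta)\big].
\]
The bracket is bounded in magnitude by $|r-\tilde r|=2\lambda|\Delta|/(r+\tilde r)=O(\sqrt\lambda)\,|\Delta|$. Therefore
\begin{equation}
\rho(\lambda)-\tilde\rho(\lambda)=\overline{(m-\tilde m)(r\cos\vartheta)\,\big[1+O(\sqrt\lambda)\big]} .
\label{compare}
\end{equation}

Suppose now that $\phi$ has a $C^\infty$ density near the origin. By Eq.~(\ref{compare}), replacing $m$ by its Taylor polynomial of degree $2j$ changes $\rho$ by $O(\lambda^{j+1})$. For an even polynomial, Eq.~(\ref{root}) has the form $r^2=\lambda\Phi(r^2)$ with $\Phi=2m(r\cos\vartheta)-\lambda$. We solve it by Lagrange's inversion formula, treating the $\lambda$ inside $\Phi$ as a parameter. This gives the asymptotic series
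\begin{equation}
\rho(\lambda)\sim\sum_{k\ge1}\frac{\omega_{k-1}}{2k}\,\lambda^{k-1}\,[W^{2k-2}]\big(2m(W)-\lambda\big)^k,\qquad
\omega_j=\overline{\cos^{2j}\vartheta}=4^{-j}\binom{2j}{j},
\label{series}
\end{equation}
where $[W^l]$ extracts a Taylor coefficient. Term by term, Eq.~(\ref{transform}) converts it into the complete expansion $C(t)\sim\sum_{k\ge3}A_kt^{-k}$. The first coefficient is that of Eq.~(\ref{A3}), and the next is
\begin{equation}
A_4=\tfrac18a^3\phi^{(4)}(0)+\tfrac{45}4a^2\phi(0)\phi''(0)+45a\,\phi(0)^3-\tfrac94a\,\phi''(0)-\tfrac{27}2\phi(0)^2 .
\label{A4}
\end{equation}
For the Maxwellian of unit variance, $A_4=12/\pi^2-9/(2\pi)$.

These values differ from the $t^{-4}$ coefficients printed in Ref.~\cite{bbv}, so we give a separate check. If $m=\sqrt{1+W^2}$ near the origin, Eq.~(\ref{root}) has the exact solution
\[
r^2=\lambda^2\cos2\vartheta+2\lambda\big(1-\tfrac14\lambda^2\sin^22\vartheta\big)^{1/2}.
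\]
Then $\rho$ contains only even powers of $\lambda$, and $A_4$ must vanish. Here $a=1$, $\phi(0)=1/2$, $\phi''(0)=-3/2$ and $\phi^{(4)}(0)=45/2$. With these values Eq.~(\ref{A4}) gives zero, whereas the expression of Ref.~\cite{bbv} does not.

\section{Recovery of the velocity distribution}

We now ask how much of $\phi$ is determined by $\rho$ on an interval $(0,\Lambda)$. For $W\ge0$, the radicand in Eq.~(\ref{rho}) factorizes as $(\lambda-x)(y-\lambda)$, where
\begin{equation}
x=\big(\sqrt\beta-\sqrt\alpha\big)^2,\qquad y=\big(\sqrt\beta+\sqrt\alpha\big)^2,\qquad xy=W^2,\qquad x+y=2m(W).
\label{xy}
\end{equation}
The function $x(W)$ is the known large-deviation function of $X(t)/t$ \cite{hsd,sd}. For $W\geq0$, $\beta$ is strictly increasing and $\alpha$ is non-increasing, so $x(W)$ increases continuously and strictly from $0$ to $\infty$. Let $W_\Lambda$ be the solution of $x(W_\Lambda)=\Lambda$.

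\medskip
\noindent\textbf{Result 2.} \emph{Let $\phi_1$ and $\phi_2$ be symmetric, with finite, non-zero variances, and let $\Lambda>0$. Compute $W_\Lambda$ from $\phi_1$. The following statements are equivalent.}

(i) \emph{$\langle X^2(t)\rangle_1-\langle X^2(t)\rangle_2=O(t^2e^{-\Lambda t})$ as $t\to\infty$.}

(ii) \emph{$\rho_1=\rho_2$ almost everywhere on $(0,\Lambda)$.}

(iii) \emph{The mean speeds are equal, and $\phi_1=\phi_2$ on $(-W_\Lambda,W_\Lambda)$.}

\noindent\emph{In particular, at a given density $n$, the function $C(t)$ determines $\phi$.}

\medskip
This is an analog of Simon's local form of the Borg--Marchenko theorem \cite{simon}. We use Lemma A.2.1 of that paper, which states that for $f\in L^1(0,\Lambda)$,
\begin{equation}
\int_0^\Lambda e^{-\lambda t}f(\lambda)\,d\lambda=O(e^{-\Lambda t})\ \text{ as }t\to\infty
\quad\Longrightarrow\quad f=0\ \text{ almost everywhere}.
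\label{simon}
\end{equation}
Together with Eq.~(\ref{rho}), it shows that (i) and (ii) are equivalent.

To bring in (iii), we regard $y$ as a function of $x$. This function is continuous and positive, with $y(x)\ge x$ and $y(0)=2a$. If $y(x_0)=x_0$, then $\alpha$ has reached zero, so $y(x)=x$ for all $x\ge x_0$. By Eq.~(\ref{h}), statement (iii) says that $m_1=m_2$ on $[0,W_\Lambda]$. By Eq.~(\ref{xy}), this is the same as $y_1=y_2$ on $[0,\Lambda]$.

We next express $\rho$ through $y(x)$. Before the integration over $z$, Eq.~(\ref{rho}) reads
\[
\rho(\lambda)=\frac2\pi\iint_{0<W<z<m(W)}\frac{dW\,dz}{\sqrt{2\lambda z-\lambda^2-W^2}},
\]
restricted to a positive radicand. Substitute $W=\sqrt{xy'}$ and $z=(x+y')/2$, with $0<x<y'$. The Jacobian is $(y'-x)/(4\sqrt{xy'})$. At fixed $x$, the quantity $z-m(W)$ increases strictly with $y'$, because its derivative is at least $\frac12(1-\sqrt{x/y'})$. It vanishes at $y'=y(x)$. The condition $z<m(W)$ is therefore $y'<y(x)$, and we obtain
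\begin{equation}
\rho(\lambda)=\frac1\pi\int_0^\lambda\frac{G\big(\lambda,x,y(x)\big)}{\sqrt{x(\lambda-x)}}\,dx .
\label{abel}
\end{equation}
Here $G=0$ for $y\le\lambda$, while for $y>\lambda$
\begin{equation}
G(\lambda,x,y)=\frac12\int_\lambda^y\frac{(y'-x)\,dy'}{\sqrt{y'(y'-\lambda)}}
=\frac12\sqrt{y(y-\lambda)}+\Big(\frac\lambda2-x\Big)\ln\frac{\sqrt y+\sqrt{y-\lambda}}{\sqrt\lambda}.
\label{G}
\end{equation}
Equation (\ref{abel}) shows at once that (iii) implies (ii). It is a nonlinear version of Abel's equation, by which a symmetric potential is recovered from its periods of oscillation \cite{ll}. We adapt Abel's method to prove the converse.

Assume (ii). Since $\rho(0+)=a$, we have $y_1(0)=y_2(0)$. Suppose that the largest interval $[0,x_0]$ on which $y_1=y_2$ has $x_0<\Lambda$. Then $y_1(x_0)>x_0$, for otherwise both functions would equal $x$ beyond $x_0$. Choose $\epsilon>0$ such that $x_0+\epsilon<\Lambda$, and such that $y_1,y_2>x_0+2\epsilon$ on $[x_0,x_0+\epsilon]$. For almost every $\lambda$ in this interval, subtraction of the two copies of Eq.~(\ref{abel}) gives
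\[
\int_{x_0}^\lambda\frac{\kappa(\lambda,x)\,g(x)}{\sqrt{\lambda-x}}\,dx=0,\qquad g(x)=\frac{y_1(x)-y_2(x)}{\sqrt x}.
\]
The kernel $\kappa$ is the mean of $\partial_yG=(y-x)/[2\sqrt{y(y-\lambda)}]$ over $y$ between $y_1(x)$ and $y_2(x)$. It is continuous and bounded below by a positive constant, and $\partial_\lambda\kappa$ is continuous and bounded. The function $g$ is integrable, and is continuous for $x>x_0$.

We multiply by $(\tau-\lambda)^{-1/2}/\pi$ and integrate over $x_0<\lambda<\tau$, where $\tau\le x_0+\epsilon$. This gives
\[
\int_{x_0}^\tau\hat\kappa(\tau,x)\,g(x)\,dx=0,\qquad
\hat\kappa(\tau,x)=\overline{\kappa\big(x+(\tau-x)\cos^2\vartheta,\,x\big)} .
\]
Differentiation in $\tau$ yields $\kappa(\tau,\tau)g(\tau)=-\int_{x_0}^\tau\partial_\tau\hat\kappa\;g\,dx$. Hence $|g(\tau)|\le\mathrm{const}\int_{x_0}^\tau|g|\,dx$, and Gronwall's inequality forces $g=0$ up to $x_0+\epsilon$. This contradicts the choice of $x_0$, so (ii) implies (iii).

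Finally, $C$ determines $\langle X^2(t)\rangle=2\int_0^t(t-t')C(t')\,dt'$. Two distributions with the same $C$ thus satisfy (i) for every $\Lambda$, and must coincide. This completes the proof of Result 2.

\section{Exponential decay and faster tails}

We can now determine all the distributions for which $C(t)$ decays exponentially.

\medskip
\noindent\textbf{Result 3.} \emph{For each $a>0$ and $c\ge0$ there is an even function $\phi_{a,c}$, analytic near the origin and with $\phi_{a,c}(0)=c$, such that the following holds. Let $\phi$ be symmetric, with finite variance and mean speed $a$. Then $C(t)=O(e^{-\Lambda t})$ for some $\Lambda>0$ if and only if, for some $c\geq0$,}
\begin{equation}
\phi(dV)=\phi_{a,c}(V)\,dV\qquad\text{\emph{in a neighborhood of }}V=0 .
\label{criterion}
\end{equation}
\emph{The function $\phi_{a,0}$ vanishes identically. In general, with $q=ac$,}
\begin{equation}
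\phi_{a,c}(V)=c\Big[1+(2-6q)\frac{V^2}{a^2}+\Big(3-\frac{39}2q+30q^2\Big)\frac{V^4}{a^4}+\cdots\Big].
\label{family}
\end{equation}

\medskip
We begin by translating the decay into a property of $\rho$. If $\rho$ is affine on $(0,\Lambda)$, Eq.~(\ref{transform}) gives $C(t)=O(t^2e^{-\Lambda t})$. Conversely, if $C(t)=O(e^{-\Lambda t})$, two integrations give $\langle X^2\rangle=At+B+O(e^{-\Lambda t})$. Applying (\ref{simon}) to $\rho-A-B\lambda$, we find that $\rho=A+B\lambda$ on $(0,\Lambda)$. Thus the exponential decay rate of $C$ is the length of the largest interval $(0,\Lambda)$ on which $\rho$ is affine. By Eq.~(\ref{polar}) and $h\geq0$, we must have $A=a$ and $B\ge-1/2$. Exponential decay is therefore equivalent to
\begin{equation}
\rho(\lambda)=a+\big(ac-\tfrac12\big)\lambda\quad\text{for small }\lambda,\ \text{with some }c\ge0 .
\label{affine}
\end{equation}

We construct a solution of Eq.~(\ref{affine}) as a convergent power series $y(x)=2a+\zeta(x)$. With $x=\lambda\cos^2\vartheta$, Eq.~(\ref{abel}) becomes the average of $G$ over $\vartheta$. The term $(\lambda/2-x)\ln\sqrt\lambda$ in Eq.~(\ref{G}) has zero average and can be dropped. What remains is analytic in $(\lambda,x,\zeta)$ near the origin, and equals $y/2$ when $\lambda=x=0$. It can thus be written as
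\[
a+\frac\zeta2+\sum_{i+j\ge1,\;l\ge0}P_{ijl}\,\lambda^ix^j\zeta^l,
\]
and the series converges absolutely for $|\lambda|,|x|,|\zeta|\le\delta$, with some $\delta>0$.

Define two linear operators on power series by
\[
T\,x^j=\omega_j\lambda^j,\qquad S\,x^j=\frac{2j+2}{2j+1}\,x^{j+1}.
\]
The first is the average over $\vartheta$. Since $\omega_{j+1}=\omega_j(2j+1)/(2j+2)$, we have $\lambda T=TS$. Also $(ac-\frac12)\lambda=T[(2ac-1)x]$, and $T$ is injective. For a power series $\zeta$, Eq.~(\ref{affine}) is therefore equivalent to
\begin{equation}
\zeta=(4ac-2)\,x-2\sum_{i+j\ge1,\;l\ge0}P_{ijl}\,S^i\big[x^j\zeta^l\big].
\label{fixed}
\end{equation}
We solve this in the Banach algebra of real power series with norm $\|\sum f_jx^j\|=\sum|f_j|\epsilon^j$. There $\|x\|=\epsilon$, $\|S\|\le2\epsilon$ and $\|T\|\le1$. Every term of the sum has $i+j\ge1$. On the ball $\|\zeta\|\le\delta/2$, the right side of Eq.~(\ref{fixed}) therefore has norm $O(\epsilon)$ and Lipschitz constant $O(\epsilon)$. For small $\epsilon$ it is a contraction of the ball, and so has a unique fixed point there.

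The fixed point has no constant term. From Eq.~(\ref{G}), $P_{100}=-\frac14+\frac12\ln\sqrt{8a}$ and $P_{010}=-\ln\sqrt{8a}$. Since $S1=2x$, it follows that $\zeta=(4ac-1)x+O(x^2)$. The relation $W^2=x\,y(x)=2ax+O(x^2)$ can be inverted analytically near the origin. We define
\[
m_{a,c}(W)=\tfrac12\big[x+y(x)\big]=a+cW^2+O(W^4),\qquad \phi_{a,c}=\tfrac12m_{a,c}'' .
\]
Then $\phi_{a,c}$ is even and analytic near the origin, where it takes the value $c$. For $c=0$, the dichotomic distribution satisfies Eq.~(\ref{affine}) with $\zeta=-x$. This must be the fixed point, and so $\phi_{a,0}=0$.

Suppose that $\phi$ has mean speed $a$ and satisfies Eq.~(\ref{criterion}). Then $m=m_{a,c}$ near the origin, so its function $y(x)$ is the one just constructed for small $x$. Equation (\ref{affine}) holds, and $C$ decays exponentially. Such distributions exist for all $a$ and $c$. Indeed, we may use $\phi_{a,c}$ on a short interval, where it is non-negative, and place the remaining mass at two points $\pm v$ chosen to make the mean speed equal to $a$.

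Conversely, any $\phi$ with exponential decay satisfies Eq.~(\ref{affine}) for some $c$. For small $\lambda$ it has the same $\rho$ as the distribution just described. By Result 2, it satisfies Eq.~(\ref{criterion}). The coefficients in Eq.~(\ref{family}) follow on setting $A_3=A_4=0$ in Eqs.~(\ref{A3}) and (\ref{A4}), and Eq.~(\ref{series}) gives the higher ones recursively. This proves Result 3. We consider its two cases in turn.

\medskip
\noindent(i) The case $c=0$ is that of a gap around zero velocity, for which the absence of a tail was recognized in Ref.~\cite{bbv}. We can add the exact rate. Let $(-v_0,v_0)$ be the largest such gap. Unless $\phi$ is dichotomic, $v_0<a$. Compare $\phi$ with the dichotomic distribution of the same mean speed. By Result 2, $\rho=a-\lambda/2$ up to $\lambda=x(v_0)$, and on no longer interval. The decay rate is therefore $a-\sqrt{a^2-v_0^2}$.

\medskip
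\noindent(ii) The distributions with $c>0$ contradict the criterion of Ref.~\cite{bbv}. They occur arbitrarily close to any smooth, positive, even density $\phi^0$ of finite variance. Let $a$ be its mean speed and $c=\phi^0(0)$. Fix $v_1>0$ inside the interval of analyticity of $\phi_{a,c}$. Let $\chi$ be a smooth even function with $0\le\chi\le1$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $(-1,1)$. For $0<\epsilon<v_1/2$, define $p_\epsilon$ by
\[
p_\epsilon''(V)=\chi(V/\epsilon)\,(\phi_{a,c}-\phi^0)''(V),\qquad p_\epsilon(0)=p_\epsilon'(0)=0 .
\]
Then $p_\epsilon=\phi_{a,c}-\phi^0$ for $|V|\le\epsilon/2$, while $p_\epsilon$ and $p_\epsilon'$ are $O(\epsilon)$ on $[-v_1,v_1]$. Take three fixed, smooth, even bumps $\psi_i$ supported in $v_1/2<|V|<v_1$. If they are concentrated near three distinct speeds, the matrix $\int|V|^j\psi_i\,dV$, $j=0,1,2$, is invertible. We can then choose $b_i=O(\epsilon)$ so that
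\begin{equation}
\phi^\epsilon=\phi^0+\chi(V/v_1)\,p_\epsilon+\sum_{i=1}^3b_i\psi_i
\end{equation}
has the same normalization, mean speed and variance as $\phi^0$. For small $\epsilon$, this is a smooth positive density that satisfies Eq.~(\ref{criterion}). Thus \emph{there are smooth positive densities, arbitrarily close to the Maxwellian in the $C^1$ norm and with the same $C(0)$ and diffusion coefficient, for which $C(t)$ decays exponentially.}

Even log-concavity does not guarantee a tail. The log-concave density $\phi^0=1/[4\cosh^2(V/2)]$ has $q=\frac12\ln2>\frac13$. By Eq.~(\ref{family}), both $\phi^0$ and $\phi_{a,c}$ have strictly negative second derivatives on $[-v_1,v_1]$ if $v_1$ is small. On that interval, $(\phi^\epsilon)''$ is a convex combination of the two, up to $O(\epsilon)$. For small $\epsilon$, $\phi^\epsilon$ is therefore concave there. It equals $\phi^0$ elsewhere, and so is log-concave on the whole line.

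\medskip
The same family governs the tails faster than $t^{-3}$.

\medskip
\noindent\textbf{Result 4.} \emph{Let $\phi$ be symmetric, with finite variance and mean speed $a$. Suppose that near the origin it has a density $\phi(V)=\phi_{a,c}(V)+(b+o(1))|V|^\gamma$, with any $\gamma>0$ and any real $b$. Then Eq.~(\ref{power}) holds.}

\emph{In particular, let the density be $C^\infty$ near the origin, and put $c=\phi(0)$. If the first non-vanishing derivative of $\phi-\phi_{a,c}$ at the origin has order $2j$, then}
\begin{equation}
C(t)\sim\frac{a^{j+1}\,(\phi-\phi_{a,c})^{(2j)}(0)}{2^{j+1}(j-1)!}\;\frac1{t^{j+2}} .
\label{contact}
\end{equation}
\emph{If all these derivatives vanish, $C(t)$ decays faster than every power of $t$.}

\medskip
For the proof, put $h_\gamma(W)=2b|W|^{\gamma+2}/[(\gamma+1)(\gamma+2)]$, so that $m-m_{a,c}=h_\gamma+o(|W|^{\gamma+2})$. Equation (\ref{compare}) with $\tilde m=m_{a,c}$, together with $r/r_0\to1$, gives
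\[
\rho(\lambda)=a+\big(ac-\tfrac12\big)\lambda+\overline{h_\gamma(r_0\cos\vartheta)}+o(\lambda^{1+\gamma/2}).
\]
The affine part does not contribute to $C$, and the remainder contributes $o(t^{-2-\gamma/2})$. The term in $h_\gamma$ is transformed exactly as in the derivation of Eq.~(\ref{master}), with $u(s)$ replaced by $b\langle|Z|^\gamma\rangle s^{\gamma/2}$. This gives Eq.~(\ref{power}). Equation (\ref{contact}) is the case $\gamma=2j$, for which $\langle Z^{2j}\rangle=(2j)!/(2^jj!)$. The last statement is the case $b=0$ with $\gamma$ arbitrarily large.

For $c>0$, the density $\phi_{a,c}+b|V|^\gamma$ on a short interval can be completed to a distribution of mean speed $a$, as above. Hence every tail $t^{-\nu}$ with $\nu>2$ occurs, with either sign, for any prescribed positive values of $\phi(0)$ and of the diffusion coefficient.

\section{Interpretation in terms of the effective noise}

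Reference \cite{bbv} describes the tagged particle as driven by two Poisson noises, whose total intensity $m(X/t)$ depends on its position. Our results can be read in these terms. The terms $at+tU(a/t)$ of the mean square displacement in Section IV add up to $t\langle m(\sqrt{a/t}\,Z)\rangle$. This is the time multiplied by the noise intensity, averaged over the diffusive spread of $X/t$. The particle thus probes $\phi$ in a window of width $\sqrt{a/t}$.

A density that is constant across this window adds only a constant to the above expression, and Eq.~(\ref{msd}) removes it. The first term of Eq.~(\ref{master}) therefore measures how $\phi$ varies across the window. A finite value of $\phi(0)$ enters through the corrections to the Gaussian picture, beginning at order $t^{-3}$. The two contributions can have opposite signs, and the densities $\phi_{a,c}$ are those for which they cancel at every order.

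In conclusion, for symmetric velocity distributions of finite variance, Results 1 and 3 give necessary and sufficient conditions for each power-law tail up to $t^{-3}$, and for exponential decay. Result 4 completes the list of power laws for densities that are smooth at the origin. For non-smooth distributions with tails faster than $t^{-3}$, it gives a sufficient condition only. We have not found a closed form for $\phi_{a,c}$.

\end{document}
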